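\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\QCoh}{\mathbf{QCoh}}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\VB}{\mathbf{VB}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
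\numberwithin{equation}{section}

\title{Descent beyond the resolution property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adams stacks, descent, patching, affine stabilizers}

\begin{document}

\begin{abstract}
Sch\"appi proved that a square of Adams stacks is a pushout among Adams stacks if and only if vector bundles glue over it and its two sides detect non-zero finitely presented sheaves. We show that, when the three source corners are affine schemes, the same two conditions make morphisms glue into every quasi-separated Artin stack with affine stabilizers. The target need not have the resolution property, and the square need not be flat or noetherian. Among quasi-separated Artin stacks this class of targets is the largest possible, and none of the three affineness assumptions can be removed.

We also show that the criterion characterizes colimits of Adams stacks for all small diagrams.
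\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Suppose that $W$ is assembled from two pieces, as in a $2$-commutative square
\begin{equation}\label{eqn:square}
\vcenter{\xymatrix{X \ar[r] \ar[d] & Z \ar[d] \\ Y \ar[r] & W}}
\end{equation}
over a commutative ring $R$. For a stack $M$ we write $M(T)$ for the groupoid of morphisms $T\to M$. We say that $M$ \emph{glues} over \eqref{eqn:square} if
\[
M(W)\longrightarrow M(Y)\times_{M(X)}M(Z)
\]
is an equivalence. The basic case is that of vector bundles. They glue over Milnor squares \cite{Mi}, over Beauville--Laszlo squares \cite{BL}, and over two-term rational covers of sheafy affinoid adic spaces \cite{KL}. One would like to know what follows for other moduli problems from this fact alone.

Sch\"appi answered this question for \emph{Adams stacks}. These are the quasi-compact fpqc stacks with affine diagonal and a flat affine atlas on which vector bundles generate the quasi-coherent sheaves (the \emph{resolution property}). Write $\VB^c$ for the category of vector bundles of constant rank. By \cite[Theorem~1.1.1]{S15b}, a square of Adams stacks is a pushout among Adams stacks exactly when the following conditions hold.
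\begin{enumerate}
\item[(i)] Pullback identifies $\VB^c(W)$ with the category of pairs of vector bundles of the same constant rank on $Y$ and $Z$, equipped with an isomorphism over $X$.
\item[(ii)] A finitely presented sheaf on $W$ which vanishes on $Y$ and on $Z$ is zero.
\end{enumerate}
The resolution property of the target is essential to that proof. It is a serious restriction: it fails for the plane with doubled origin and for $\Gm$-gerbes of infinite order. Our main result removes it for squares such as the three above.

\begin{thm}\label{thm:main}
Let \eqref{eqn:square} be a square in which $X$, $Y$, $Z$ are affine schemes and $W$ is an Adams stack. The following are equivalent.
\begin{enumerate}
\item[(a)] Conditions \textup{(i)} and \textup{(ii)} hold.
\item[(b)] The square is a pushout in the $2$-category of Adams stacks.
\item[(c)] Every quasi-separated Artin stack with affine stabilizers glues over the square.
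\end{enumerate}
Conversely, a quasi-separated Artin stack which glues over all such pushout squares has affine stabilizers.
\end{thm}

If $W$ is affine as well, this becomes a statement about rings.

\begin{cor}\label{cor:rings}
For a commutative square of $R$-algebras $A\to B,C\to D$, the following are equivalent.
\begin{enumerate}
\item[(a)] Finitely generated projective modules patch over the square, and every maximal ideal of $A$ lies under a prime of $B$ or of $C$.
\item[(b)] For every quasi-separated Artin stack $M$ with affine stabilizers, the functor $M(A)\to M(B)\times_{M(D)}M(C)$ is an equivalence.
\end{enumerate}
\end{cor}

The closest earlier result is due to Haase, Krashen and Lieblich \cite{HKL}. They deduce gluing for noetherian stacks with affine stabilizers from the Tannaka duality of Hall and Rydh \cite{HR19}, assuming that the corners are locally excellent and that all \emph{coherent sheaves} patch. That hypothesis already fails for Milnor squares. The dualities of Bhatt and Halpern-Leistner \cite{BHL} and of Stefanich \cite{Ste} give gluing for targets with quasi-affine diagonal, once pseudo-coherent complexes, respectively all connective complexes, are known to patch. For special squares more targets are known to glue: see \cite{AHHR} for Milnor squares and \cite{Bh,HR23} for Mayer--Vietoris squares. Theorem~\ref{thm:main} asks only about vector bundles, and its hypothesis is necessary.

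\subsection{Arbitrary diagrams}
Sch\"appi's general criterion \cite[Theorem~3.2.1]{S15b} concerns connected diagrams of non-empty Adams stacks, and it is shown there to be necessary only for finite diagrams. In Theorem~\ref{thm:recognition} we prove that it is necessary and sufficient for every small diagram.

The strongest statement one could hope for is that every colimit of Adams stacks remains a colimit for all targets with affine stabilizers. This is false. In \S\ref{section:examples} we show that Theorem~\ref{thm:main} fails if a single one of $X$, $Y$, $Z$ is not affine. It also fails for general finite diagrams of affine schemes and for countable coproducts of affine schemes. For quasi-compact quasi-separated algebraic spaces as targets, it does extend to all diagrams of affine schemes indexed by a graph (Proposition~\ref{prop:infinite}).

\subsection{Outline of the proof}
The point is to show that a gluing datum in $M$ factors through \emph{some} Adams stack. We first enlarge the affine schemes until they are smooth over $M$. Coherent sheaves on the enlarged diagram form an abelian category, and a form of Whitehead's lemma shows that it is generated by vector bundles. It therefore defines an Adams stack $W_1$. We construct the morphism $W_1\to M$ by induction over a stratification of $M$, as in \cite{HR19}. The method used there to pass between strata needs an excellent source, which is not available here. Instead we dilate an atlas of $M$ until it becomes quasi-affine, and then descend its algebra of functions.

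\section{Background}

\subsection{Generalized Tannaka duality}
All limits and colimits are bicategorical. We use the following results of Sch\"appi.
\begin{enumerate}
\item[(T1)] The $2$-category of Adams stacks over $R$ has all small colimits \cite{S15a}.
\item[(T2)] Morphisms of Adams stacks correspond, by pullback, to cocontinuous symmetric monoidal functors between their categories of quasi-coherent sheaves \cite[Theorem~1.3.3]{S12}.
\item[(T3)] Let $\mathscr A$ be a small abelian symmetric monoidal category with right exact tensor product, in which every object is a quotient of a dualizable one. Let $w\colon\mathscr A\to\Mod_B$ be faithful, exact and symmetric monoidal. Then $\Ind(\mathscr A)\simeq\QCoh(W)$ for an Adams stack $W$, and $w$ is pullback along a faithfully flat morphism $\Spec B\to W$ \cite[Theorem~1.6]{S14}.
\end{enumerate}
On an Adams stack the vector bundles of constant rank already generate. A stack which is quasi-affine over an Adams stack is again an Adams stack.

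\subsection{Artin stacks}
Artin stacks are algebraic stacks in the sense of \cite{St}. We do not assume that they satisfy fpqc descent. Their isomorphisms do, because algebraic spaces are fpqc sheaves \cite[Tag~0APL]{St}. Call an Artin stack \emph{admissible} if it is quasi-separated, of finite type over $\ZZ$, and has affine stabilizers. We need four facts.
\begin{enumerate}
\item[(A1)] A quasi-compact quasi-separated Artin stack with affine stabilizers is affine over an admissible stack (\cite[Theorem~A]{Ry23} and \cite[Theorem~2.8]{HR15}).
\item[(A2)] An admissible stack $M$ has closed subsets $|M|=M_0\supseteq\dots\supseteq M_m=\varnothing$ such that every locally closed substack supported on one of the \emph{strata} $M_{j-1}\setminus M_j$ has affine diagonal. This follows from \cite[Proposition~2.6]{HR15}, since a thickening of an affine scheme is affine.
\item[(A3)] Let $X_0\to X_1$ be a closed immersion and $X_0\to X_2$ an affine morphism of quasi-compact quasi-separated Artin stacks. Their pushout $X_3$ among quasi-separated Artin stacks exists and is quasi-compact. The morphism $X_2\to X_3$ is a closed immersion with complement $X_1\setminus X_0$. For affine schemes, $X_3$ is the spectrum of the fiber product of rings \cite[Theorem~4.2]{AHHR}.
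\item[(A4)] Let $M$ be admissible. Let $\widehat D$ be a noetherian $J$-adically complete ring such that $T=\Spec\widehat D/J$ is of finite type over $\ZZ$. Every compatible system of morphisms $\Spec\widehat D/J^n\to M$ comes from a morphism $\eta\colon\Spec\widehat D\to M$ \cite[Theorem~1.1 and Corollary~1.5]{HR19}. Suppose that $\eta$ is formally versal at $T$: it has the lifting property for all nilpotent immersions $T'\subseteq T''$ of nilpotent thickenings of $T$. Then $T\to M$ extends along a closed immersion $T\subseteq U$, with $U$ affine of finite type, to a morphism $U\to M$ which is smooth near $T$ \cite[Theorems~1.1 and~2.3]{AHHR}.
\end{enumerate}

\subsection{Presentations of Adams stacks}
The next two lemmas are variants of the presentations of Totaro \cite{To} and Gross \cite{Gr}.

Let $W$ be an Adams stack. Choose a family $(p_j)_{j\in J}$ of morphisms in $\VB^c(W)$ which are surjective, and which represent all such surjections up to isomorphism. Each $p_j$ is locally isomorphic to a standard projection $\ZZ^{d}\to\ZZ^{e}$. Let $G_j\subseteq\GL_{d,\ZZ}$ be the automorphism group of that projection, and put $G=\prod_jG_j$. Let $\pi\colon\widetilde W\to W$ be the $G$-torsor of simultaneous identifications of all $p_j$ with standard projections.

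\begin{lemma}\label{lemma:frame}
The stack $\widetilde W$ is an affine scheme.
\end{lemma}

\begin{proof}
Since $\pi$ is affine, $\widetilde W$ is an Adams stack and the sheaves $\pi^*V$, for $V\in\VB^c(W)$, generate $\QCoh(\widetilde W)$. These sheaves are trivial, so $\OO$ is a finitely presentable generator.

Let $F\to\OO$ be a surjection on $\widetilde W$. Then $\pi_*F\times_{\pi_*\OO}\OO_W\to\OO_W$ is surjective, so some surjection $p\colon V\to\OO_W$ in $\VB^c(W)$ factors through it. Hence $\pi^*p$ factors through $F\to\OO$. As $\pi^*p$ splits, so does $F\to\OO$. Thus $\OO$ is projective, and $\QCoh(\widetilde W)$ is the category of modules over $\Gamma(\widetilde W,\OO)$. Now apply (T2).
\end{proof}

\begin{lemma}\label{lemma:limit}
There is a cofiltered system of admissible Adams stacks $W_\lambda$ under $W$ with the following property. For every admissible $M$, both functors
\[
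\colim_\lambda M(W_\lambda)\longrightarrow M(W)\longrightarrow\{\text{descent data in $M$ for }\pi\}
\]
are equivalences.
\end{lemma}

\begin{proof}
Write $\widetilde W=\Spec A$. Every representation of $G$ is the union of its finitely generated subrepresentations. So $A$ is the union of finitely generated $G$-stable subrings $A_\lambda$, and $G$ acts on each through a finite subproduct $G_\lambda$. We index by all such pairs $(A_\lambda,G_\lambda)$ and put $W_\lambda=[\Spec A_\lambda/G_\lambda]$. This is an Adams stack, because finitely generated representations of $G_\lambda$ are quotients of free ones \cite{Se}.

The nerve of $\pi$ is the limit of the nerves of the smooth covers $\Spec A_\lambda\to W_\lambda$. Since $M$ is of finite presentation, the composite functor is an equivalence. The second functor is fully faithful by fpqc descent of isomorphisms. Hence both are equivalences.
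\end{proof}

\section{Recognizing colimits of Adams stacks}

\subsection{The recognition theorem for arbitrary diagrams}
For a diagram $X_\bullet$ of Adams stacks, let $\VB^c(X_\bullet)$ be the full subcategory of $\lim\VB^c(X_i)$ of those families whose members all have the same rank. It is the whole limit if the diagram is connected and its vertices are non-empty.

\begin{thm}\label{thm:recognition}
Let $X_\bullet$ be any small diagram of Adams stacks. A pseudococone $X_\bullet\to W$ is a colimit in the $2$-category of Adams stacks if and only if
\begin{enumerate}
\item[(i)] the functor $\VB^c(W)\to\VB^c(X_\bullet)$ is an equivalence, and
\item[(ii)] a finitely presented sheaf on $W$ which vanishes on every $X_i$ is zero.
\end{enumerate}
Both conditions hold as soon as $M(W)\simeq\lim M(X_i)$ for every $M$ which is both an Adams stack and a quasi-separated Artin stack.
\end{thm}

\begin{proof}
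We begin with the last assertion, which contains the necessity of (i) and (ii). The stack
\[
H_{d,e}=[\Hom(\Af^d,\Af^e)/\GL_d\times\GL_e]
\]
classifies morphisms from a bundle of rank $d$ to one of rank $e$. Its open substack $H^\circ_{d,e}$ classifies surjections. These stacks and $B\GL_d$ are both Adams and Artin stacks.

The hypothesis for $B\GL_d$ shows that the functor in (i) is essentially surjective. Comparing the fibers of $H_{d,e}\to B\GL_d\times B\GL_e$ over $W$ and over $X_\bullet$ shows that it is fully faithful. A finitely presented sheaf on $W$ is the cokernel of a morphism $p$ in $\VB^c(W)$. If it vanishes on all $X_i$, then $p$ defines a morphism $X_\bullet\to H^\circ_{d,e}$. This extends to $W$, and the extension is isomorphic to $p$ in $H_{d,e}(W)$. So $p$ is surjective, which proves (ii).

For sufficiency we compare $W$ with the colimit, as in \cite{S15b}. Let $W'$ be the colimit given by (T1), and let $g\colon W'\to W$ be the induced morphism. By (i) and the first part, $g^*\colon\VB^c(W)\to\VB^c(W')$ is an equivalence. By (ii) it reflects surjections. So we may use the family $(g^*p_j)$ to construct $\widetilde{W'}$, and then $\widetilde{W'}=W'\times_W\widetilde W$.

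The regular representation of $G$ is a filtered union of free subrepresentations of finite rank. Hence $\pi_*\OO$ is a filtered colimit of objects $V_\alpha$ of $\VB^c(W)$, and
\[
\Gamma(\widetilde W,\OO)=\colim\Gamma(W,V_\alpha)=\colim\Gamma(W',g^*V_\alpha)=\Gamma(\widetilde{W'},\OO).
\]
By Lemma~\ref{lemma:frame}, $\widetilde{W'}\to\widetilde W$ is an isomorphism. Therefore $g$ is an equivalence.
\end{proof}

\section{Descent along graphs of affine schemes}

Up to the proof of Theorem~\ref{thm:main} we work over $\ZZ$.

\subsection{Smooth charts through an affine point}
Lifting results of the following kind for smooth stacks with quasi-affine diagonal appear in \cite[Appendix~A]{EHKSY} and \cite[\S2.1]{BC}. The formal part of the proof is a version of Schlessinger's construction of hulls; compare \cite[\S18.2.5]{Lu}.

\begin{prop}\label{prop:chart}
Let $M$ be admissible. Every morphism $T\to M$ from an affine scheme factors through a smooth morphism $U\to M$ with $U$ affine.
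\end{prop}

\begin{proof}
We may assume that $T=\Spec D$ is of finite type over $\ZZ$. By a \emph{thickening} we mean a nilpotent thickening of $T$ over $M$. We construct thickenings $T=T_0\subseteq T_1\subseteq\cdots$ of finite type, in which $T$ has ideal $J_n$, such that for $n\geq1$:
\begin{enumerate}
\item[$(1_n)$] $J_n^{n+1}=0$ and $T_{n-1}=V(J_n^n)$;
\item[$(2_n)$] every square-zero extension of $T_{n-1}$ over $M$ by a $D$-module maps to $T_n$, over $M$ and under $T_{n-1}$.
\end{enumerate}
By forming pushouts with (A3), we see that $(2_n)$ implies:
\begin{enumerate}
\item[$(3_n)$] if $T'\subseteq T''$ are thickenings and the ideal of $T'$ is killed by that of $T$, then every morphism of thickenings $T'\to T_{n-1}$ extends to $T''\to T_n$.
\end{enumerate}
The morphisms $T_n\to M$ are representable. So the cotangent complex $L_{T_n/M}$ has coherent homology, concentrated in homological degrees $\geq0$, and $\Ext^1(L_{T_n/M},N)$ classifies square-zero extensions over $M$ by $N$ \cite[Theorem~1.1]{Ol}.

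Represent $L_{T/M}$ by a complex $\cdots\to F_1\to F_0$ of finite free $D$-modules, and put $N_0=\coker(F_2\to F_1)$. Let $T_1$ be the extension defined by the canonical map $\kappa\colon L_{T/M}\to N_0[1]$. Every map $L_{T/M}\to N[1]$ factors through $\kappa$, so $(1_1)$ and $(2_1)$ hold. The fiber $K$ of $\kappa$ has $H_0(K)=F_0$ and $H_1(K)=0$.

Suppose that $T_n$ has been constructed, and let $L_n$ be the derived restriction of $L_{T_n/M}$ to $T$. Since $V(J_n^2)=T_1$, the map $\kappa$ is, up to sign, the composite
\[
L_{T/M}\longrightarrow L_{T/T_n}\longrightarrow\tau_{\leq1}L_{T/T_n}=N_0[1].
\]
Hence $L_n\to L_{T/M}$ factors through a map $L_n\to K$ with cofiber $\tau_{\geq2}L_{T/T_n}$. It follows that $H_0(L_n)=F_0$, and that $H_1(L_n)\to H_1(L_{T/M})$ is zero.

Put $N_n=H_1(L_n)$. As $H_0(L_n)$ is free, $\Ext^1(L_n,N)=\Hom(N_n,N)$ for all $D$-modules $N$. Let $T_{n+1}$ be the extension of $T_n$ by $N_n$ which corresponds to the identity. Then $(2_{n+1})$ holds. We also have $J_{n+1}^{n+1}\subseteq N_n$, and so $J_{n+1}^{n+2}=0$.

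It remains to show that $T'=V(J_{n+1}^{n+1})$ equals $T_n$. By functoriality, the natural map $N_n\to J_{n+1}/J_{n+1}^2$ is the composite
\[
H_1(L_n)\longrightarrow H_1(L_{T/M})\longrightarrow H_1(L_{T/T_{n+1}}),
\]
which is zero. Thus $V(J_{n+1}^2)=T_1$. Using $(3_2),\dots,(3_n)$, extend the identity of $T_1$ to a morphism $T'\to T_n$. It is a closed immersion, because it is an isomorphism on first-order neighbourhoods of $T$. The composite $T'\to T_n\subseteq T'$ therefore gives a surjective endomorphism of a noetherian ring. Such an endomorphism is injective, so $T'=T_n$.

By the conditions $(1_n)$, the ring $\widehat D=\lim\OO(T_n)$ is noetherian and complete for the ideal $J=\lim J_n$, with $\widehat D/J^{n+1}=\OO(T_n)$. By (A4) we obtain $\eta\colon\Spec\widehat D\to M$. It is formally versal at $T$ by the conditions $(3_n)$. So (A4) gives $T\subseteq U\to M$, smooth near $T$. Finally, invert a function on $U$ which equals $1$ on $T$ and vanishes on the non-smooth locus.
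\end{proof}

\subsection{Generating graphs}
A \emph{graph} $P$ is a pair of morphisms
\[
s,t\colon E=\Spec C\rightrightarrows U=\Spec B.
\]
A morphism $P\to M$ is a point $u\in M(U)$ with an isomorphism $s^*u\cong t^*u$. Such morphisms form a groupoid $M(P)$. Quasi-coherent sheaves, vector bundles and algebraic spaces over $P$ are defined in the same way.

An affine span $Y\leftarrow X\to Z$ gives the graph $X\rightrightarrows Y\amalg Z$, which has the same morphisms to every stack. Conversely, a graph gives the span $U\leftarrow E\amalg E\to E$. So the two notions are interchangeable.

The following is a form of Whitehead's lemma. A similar device is used in \cite{SV}.

\begin{lemma}\label{lemma:whitehead}
Every finitely generated sheaf $(F,\alpha\colon s^*F\cong t^*F)$ on a graph is a quotient of a vector bundle of constant rank.
\end{lemma}

\begin{proof}
Choose a surjection $p\colon B^n\to F$. It gives two surjections $p_1=\alpha\circ s^*p$ and $p_2=t^*p$ from $C^n$ to $t^*F$. Choose matrices $a$ and $b$ with $p_2a=p_1$ and $p_1b=p_2$. Then
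\[
(p_1,0)\begin{pmatrix}1&b\\0&1\end{pmatrix}=(p_1,p_2)=(p_2,0)\begin{pmatrix}a&1\\1&0\end{pmatrix}.
\]
Both square matrices are invertible, so $(p_2,0)g=(p_1,0)$ for some $g\in\GL_{2n}(C)$. Thus $(p,0)$ is a surjection $(B^{2n},g)\to(F,\alpha)$.
\end{proof}

We call $P$ \emph{smooth} if $s$ and $t$ are smooth. Then $\QCoh(P)$ is abelian, and the forgetful functor to $\Mod_B$ is faithful and exact.

\begin{dfn}
A morphism $P\to W$ from a smooth graph to an Adams stack is \emph{generating} if $U\to W$ is faithfully flat and the functor $\QCoh(W)\to\QCoh(P)$ is fully faithful, with essential image closed under subobjects. We say that the objects of this image \emph{descend}.
\end{dfn}

\begin{prop}\label{prop:generating}
Every smooth graph $P$ of finite type over $\ZZ$ has a generating morphism $P\to W$ for which all filtered colimits of coherent sheaves on $P$ descend.
\end{prop}

\begin{proof}
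By Lemma~\ref{lemma:whitehead}, we can apply (T3) to the forgetful functor $\Coh(P)\to\Mod_B$. We obtain $W$ and a faithfully flat morphism $U\to W$. By (T2), the isomorphisms $\alpha$ extend it to a morphism $P\to W$.

Coherent sheaves are finitely presentable in $\QCoh(P)$. So the functor $\QCoh(W)=\Ind\Coh(P)\to\QCoh(P)$ is fully faithful. Its image consists of the directed unions of coherent subobjects. This class is closed under subobjects because $B$ is noetherian.
\end{proof}

\begin{lemma}\label{lemma:basechange}
If $P\to W$ is generating and $S\to W$ is affine, then the base change $P_S\to S$ is generating.
\end{lemma}

\begin{proof}
Let $\mathscr S$ be the algebra on $W$ which defines $S$. Then $\QCoh(S)$ and $\QCoh(P_S)$ are the categories of $\mathscr S$-modules in $\QCoh(W)$ and in $\QCoh(P)$. Compatibility of a morphism with the action of $\mathscr S$, and stability of a subobject under it, can both be tested on the faithfully flat cover $U$.
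\end{proof}

Now let $P$ be generating over $\Spec A$. Full faithfulness shows that $A$ is the equalizer of $B\rightrightarrows C$. Hence
\begin{equation}\label{eqn:affine}
\text{every morphism from $P$ to an affine scheme factors uniquely through $\Spec A$.}
\end{equation}
Let $\xi\colon P\to N$ be a morphism to an Artin stack, and let $A'$ be an $A$-algebra. A \emph{descent} of $\xi$ over $A'$ is a point $x\in N(A')$ together with an isomorphism between the pullbacks of $x$ and $\xi$ to $P_{A'}$. By faithful flatness there is at most one isomorphism between two descents. Descents form a stack for the smooth topology. Consequently:
\begin{enumerate}
\item[$(\dagger)$] Suppose that, over every smooth $A$-algebra, any two descents are isomorphic. Then a descent over a smooth faithfully flat $A$-algebra gives a descent over $A$.
\end{enumerate}

\begin{lemma}\label{lemma:local}
Let $P$ be generating over $\Spec A$, let $\xi\colon P\to N$ be a morphism, and let $N_0\to N$ be a morphism from an affine scheme. Let $Q$ be a smooth, surjective, quasi-affine scheme over $P$ with a $P$-morphism $Q\to N_0\times_NP$. If the algebra of functions of $Q$ descends, then $\xi$ has a descent over a smooth faithfully flat $A$-algebra.
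\end{lemma}

\begin{proof}
The algebra of functions is $D\otimes_AB$ for an $A$-algebra $D$, and $Q$ is open in $P_D$. Since $s$ and $t$ are smooth, the radical ideal of its complement is a subobject of the structure sheaf of $P_D$. By Lemma~\ref{lemma:basechange} this ideal descends to $D$. Hence $Q=P_V$ for an open subscheme $V\subseteq\Spec D$.

By faithful flatness, $V$ is quasi-compact, smooth and surjective over $\Spec A$. Choose an affine Zariski cover $\Spec A'\to V$. The morphism $P_{A'}\to Q\to N_0$ lifts $\xi$, and it factors through $\Spec A'$ by \eqref{eqn:affine}.
\end{proof}

\subsection{Dilatations}
To apply Lemma~\ref{lemma:local} we need to make a smooth algebraic space quasi-affine. We use N\'eron's dilatations \cite[\S3.2]{BLR}. A subscript $f$ denotes localization at $f$, and $Q/f^n$ denotes reduction modulo $f^n$.

\begin{lemma}\label{lemma:dilatation}
Let $f\in B$ be a non-zero divisor. Let $Q$ be a smooth, quasi-compact, quasi-separated algebraic space over $B$ such that $Q_f$ is quasi-affine. Let $\sigma_n\in Q(B/f^n)$, $n\geq1$, be compatible sections. For all large $n$ there are a smooth quasi-affine $B$-scheme $Q^{(n)}$ and a morphism $Q^{(n)}\to Q$ with the following properties.
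\begin{enumerate}
\item[(a)] For every $B$-scheme $T$ on which $f$ is a non-zero divisor, $Q^{(n)}(T)$ maps bijectively onto the set of points of $Q(T)$ congruent to $\sigma_n$ modulo $f^n$.
\item[(b)] We have $Q^{(n)}_f=Q_f$, and the image of $Q^{(n)}$ in $\Spec B$ contains $V(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) determines $Q^{(n)}$ and is stable under flat base change. So the problem is \'etale local on $\Spec B$, and it is trivial where $f$ is invertible. We may therefore assume that $\sigma_1$ lifts to an affine scheme $Q'$ which is \'etale over $Q$ and has \'etale coordinates $z=(z_1,\dots,z_d)\colon Q'\to\Af^d_B$. The lift extends uniquely to compatible lifts $\sigma'_n$. After inverting a function on $Q'$, we may assume that $\sigma'_1$ is the entire fiber of $Q'/f$ over $z(\sigma'_1)$.

\emph{Construction.} Let $c_j\in B$ lift $z_j(\sigma'_{2n})$. The ideal of $\sigma'_n$ is generated by $f^n$ and the $z_j-c_j$. Let $Q''$ be the base change of $Q'$ along the map $\Af^d_B\to\Af^d_B$ given by $z_j=c_j+f^n\tau_j$. It is affine and smooth over $B$, and it has property (a) relative to $Q'$. Moreover $Q''_f=Q'_f$, and $Q''/f=\Af^d_{B/f}$ with coordinates $\tau_j$.

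Let $Q^{(n)}$ be the pushout of $Q_f\leftarrow Q''_f\subseteq Q''$. By \cite[Theorem~C]{Ry11} this is an algebraic space containing $Q_f$ as an open subspace, and $Q''\to Q^{(n)}$ is \'etale and an isomorphism over $V(f)$. Thus $Q^{(n)}$ is smooth and quasi-compact, maps to $Q$, and satisfies (b).

\emph{Quasi-affineness.} Choose functions $g_1,\dots,g_m$ on $Q$ which define an immersion $Q_f\to\Af^m_{B_f}$. Their differentials generate the differentials of $Q'_f$. So there are an integer $e$, independent of $n$, and functions $a_{ij}$ on $Q'$ with
\[
f^e\,dz_j=\sum_ia_{ij}\,dg_i.
\]
Let $b_{ij}\in B$ lift $a_{ij}(\sigma'_n)$, and put $h_j=\sum_ib_{ij}g_i$. This is a function on $Q$, and $\partial h_j/\partial z_k$ takes the value $f^e\delta_{jk}$ at $\sigma'_n$.

The projection $Q''/f^{2n}\to Q'$ and the constant map $\sigma'_{2n}$ agree modulo the square-zero ideal $(f^n)$. They differ by the derivation $z_k\mapsto f^n\tau_k$. If $\gamma_j\in B$ lifts $h_j(\sigma_{2n})$, we therefore have
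\[
h_j\equiv\gamma_j+f^{n+e}\tau_j\pmod{f^{2n}}\qquad\text{on }Q''.
\]
Let $n>e$. Then $(h_j-\gamma_j)/f^{n+e}$ is a function on $Q^{(n)}$ which reduces to $\tau_j$ modulo $f$. Together with the $g_i$, these functions define a morphism $Q^{(n)}\to\Af^{d+m}_B$ of finite type. It is a monomorphism over $B_f$ and over $B/f$. Hence it is unramified and universally injective, that is, a monomorphism. By Zariski's main theorem, $Q^{(n)}$ is a quasi-affine scheme.

\emph{Property (a).} The morphism $Q^{(n)}\to Q$ is congruent to $\sigma_n$ modulo $f^n$. Lifts are unique, because $Q^{(n)}$ is separated and $T_f$ is schematically dense in $T$. Let $T\to Q$ be congruent to $\sigma_n$. The \'etale $T$-scheme $T\times_QQ'$ has a section over $T/f^n$. Removing the complement of this section in the fiber over $V(f)$, we obtain an \'etale neighbourhood $T''$ of $T/f^n$. The map $T''\to Q'$ lifts to $Q''$. This lift glues with $T_f\to Q_f$ to give a morphism $T\to Q^{(n)}$.
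\end{proof}

\begin{lemma}\label{lemma:step}
Let $P$ be generating over $\Spec A$, and let $f\in A$ be a non-zero divisor. Let $N$ be a quasi-separated Artin stack with a smooth surjection $N_0\to N$ from an affine scheme, and let $\xi\colon P\to N$. Suppose that $\xi$ has
\begin{enumerate}
\item[(a)] compatible descents $x_n$ over the rings $A/f^n$, and
\item[(b)] a descent over $A_f$ for which $N_0\times_N\Spec A_f$ is quasi-affine.
\end{enumerate}
Then $\xi$ has a descent over a smooth faithfully flat $A$-algebra.
\end{lemma}

\begin{proof}
After passing to an \'etale cover of $A$, we can lift $x_1$ to $N_0$. By smoothness all the $x_n$ then lift compatibly. This gives compatible sections $\sigma_n$ of $Q=N_0\times_NP$ over $P/f^n$.

Apply Lemma~\ref{lemma:dilatation} over $B$, with $n$ large. Since $s$ and $t$ are flat, property (a) of that lemma makes $Q^{(n)}$ a scheme over $P$. It is smooth, surjective and quasi-affine. Its algebra of functions is a subobject of that of $Q_f$. By hypothesis (b) and flat base change, the latter is
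\[
\Gamma(N_0\times_N\Spec A_f,\OO)\otimes_AB,
\]
which descends. Subobjects of it descend as well, so Lemma~\ref{lemma:local} applies.
\end{proof}

\subsection{The descent theorem}
Call a ring \emph{ind-noetherian} if it is a filtered colimit of noetherian rings along flat maps. Finitely presented algebras over such a ring are again ind-noetherian. For every element $f$ of such a ring, the ideal of $f$-power torsion is finitely generated, since it is extended from a noetherian stage.

\begin{prop}\label{prop:descent}
Let $P=(\Spec C\rightrightarrows\Spec B)$ be generating over $\Spec A$, with $B$ ind-noetherian. Let $M$ be admissible, and let $\xi\colon P\to M$ be such that $\xi^*F$ descends for every $F\in\QCoh(M)$. Then $\xi$ has a descent over $A$, and any two descents are isomorphic.
\end{prop}

\begin{proof}
The hypotheses are stable under finitely presented base change $A\to A'$. Fix a stratification as in (A2).

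\emph{Step 1: one stratum.} Suppose that $\xi$ maps $\Spec B$ into a single stratum. By quasi-compactness, $\xi$ factors through a locally closed substack $M^\circ$ with affine diagonal. By faithful flatness, so does every descent. For two descents $x$ and $y$, the scheme $\Isom(x,y)$ is affine and has a canonical section over $P$. So $x\cong y$ by \eqref{eqn:affine}.

Choose a smooth surjection $q\colon N_0\to M^\circ$ from an affine scheme. It is an affine morphism, and $q_*\OO$ is the restriction of a quasi-coherent sheaf on $M$. Hence the algebra of functions of $N_0\times_{M^\circ}P$ descends. A descent now exists by Lemma~\ref{lemma:local} and $(\dagger)$.

\emph{Step 2: the induction.} Say that the data have \emph{length} at most $r$ if there are $f_1,\dots,f_r\in A$, generating the unit ideal, such that $\xi$ maps each of the sets
\[
V(f_1,\dots,f_{k-1})\setminus V(f_k)\subseteq\Spec B,\qquad 1\leq k\leq r,
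\]
into a single stratum.

The length is finite. Indeed, the ideals of the closed subsets $M_j$ generate finitely generated ideals of $B$ which are subobjects of $\OO_P$. These descend to finitely generated ideals $I_1\subseteq\dots\subseteq I_m=A$, and we list generators of these in order.

Base change does not increase the length. We argue by induction on $r$. If $r=0$, then $A=0$. Otherwise put $f=f_1$. The proposition holds over $A_f$ by Step~1. It holds over each $A/f^n$, and over its finitely presented algebras, by induction.

\emph{Step 3: removing torsion.} The $f$-power torsion of $B$ is finitely generated. By faithful flatness, the $f$-power torsion of $A$ is finitely generated too, hence killed by some $f^c$. Let $\bar A$ be the quotient of $A$ by this torsion. Then
\[
A=\bar A\times_{\bar A/f^c}A/f^c,
\]
and the same holds for the flat $A$-algebras $B$ and $C$. By (A3), the groupoid of descents over $A$ is the fiber product of those over $\bar A$ and $A/f^c$, taken over the one for $\bar A/f^c$. The last two are contractible by induction. So we may assume that $f$ is a non-zero divisor. This persists over smooth $A$-algebras.

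\emph{Step 4: uniqueness.} Let $x$ and $y$ be descents. Then $N=\Isom(x,y)$ is a quasi-compact quasi-separated algebraic space over $A$, with a canonical section $\sigma$ over $P$. We must show that $\sigma$ has a descent. Descents of $\sigma$ are unique by faithful flatness. They exist over $A_f$ and over every $A/f^n$, by the uniqueness already known over these rings. An \'etale surjection $N_0\to N$ from an affine scheme is a quasi-affine morphism. So Lemma~\ref{lemma:step} and $(\dagger)$ give a descent of $\sigma$. The same argument applies over every smooth $A$-algebra.

\emph{Step 5: existence.} By induction $\xi$ has descents over the rings $A/f^n$, and they are compatible by uniqueness. By Step~1 it has a descent over $A_f$, which factors through a locally closed substack $M^\circ$ with affine diagonal.

Let $N_0\to M$ be a smooth surjection from an affine scheme. The scheme $N_0\times_MM^\circ$ is quasi-affine, and therefore quasi-affine over $M^\circ$. Hence $N_0\times_M\Spec A_f$ is quasi-affine. We conclude by Lemma~\ref{lemma:step}, Step~4 and $(\dagger)$.
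\end{proof}

\begin{thm}\label{thm:factor}
Every morphism from a graph to an admissible stack factors through an Adams stack.
\end{thm}

\begin{proof}
Let $P=(E\rightrightarrows U)\to M$ be such a morphism. By Proposition~\ref{prop:chart}, $U\to M$ factors through a smooth morphism $U_1\to M$ with $U_1$ affine. The isomorphism over $E$ gives a morphism from $E$ to the admissible algebraic space $U_1\times_MU_1$. By the same proposition, this factors through a smooth morphism $E_1\to U_1\times_MU_1$ with $E_1$ affine. Thus $P\to M$ factors through a morphism $\xi\colon P_1\to M$, where $P_1=(E_1\rightrightarrows U_1)$ is a smooth graph of finite type.

Let $P_1\to W_1$ be as in Proposition~\ref{prop:generating}. Every quasi-coherent sheaf on $M$ is a filtered colimit of coherent ones, so its pullback to $P_1$ descends.

Let $S$ be one of the affine schemes $\widetilde W_1$ and $\widetilde W_1\times_{W_1}\widetilde W_1$. Then $U_1\times_{W_1}S$ is a torsor over $U_1$ under a product of smooth affine groups. It is the limit of the torsors under the finite subproducts, so its ring is ind-noetherian. By Lemma~\ref{lemma:basechange} and Proposition~\ref{prop:descent}, $\xi$ has a unique descent over each of the two schemes $S$.

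The descent over $\widetilde W_1$ therefore carries a descent datum relative to $W_1$. The cocycle condition holds because isomorphisms between descents are unique. By Lemma~\ref{lemma:limit} we obtain $x\colon W_1\to M$. The given isomorphism between $x$ and $\xi$ over $P_1\times_{W_1}\widetilde W_1$ is compatible with the descent data. So it descends to $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:recognition} gives (a)$\Leftrightarrow$(b) and (c)$\Rightarrow$(a). Assume (a). Conditions (i) and (ii) do not involve $R$, so $W$ is also a pushout among Adams stacks over $\ZZ$. Morphisms $T\to M$ over $R$ form a fiber of the functor from all morphisms $T\to M$ to $\Hom(T,\Spec R)$, and $\Spec R$ is an Adams stack. So we may assume that $R=\ZZ$. Let $P$ be the graph $X\rightrightarrows Y\amalg Z$.

\emph{Admissible targets.} Let $M$ be admissible. By Theorem~\ref{thm:factor} and (b), the functor $M(W)\to M(P)$ is essentially surjective. We use this to prove full faithfulness.

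Let $W_\lambda$ be as in Lemma~\ref{lemma:limit}, and let $N\to W_\lambda$ be a representable morphism of finite presentation. Then $N$ is admissible. We claim that every lift of $P\to W_\lambda$ to $N$ extends to a lift of $W\to W_\lambda$. Indeed, the lift extends to a morphism $W\to N$. Its composite with $N\to W_\lambda$ is identified with the canonical morphism over $P$, and this identification extends to $W$ by (b).

Two points $x,y\in M(W)$ come from some $W_\lambda$. The claim for $N=\Isom(x,y)$ shows that the functor is full. An automorphism $\gamma$ of $x$ also comes from some $W_\lambda$. The claim for the locus $N=\{\gamma=1\}$ shows that the functor is faithful.

\emph{General targets.} Since $W$ and $P$ are quasi-compact, we may assume that $M$ is quasi-compact. By (A1) it is affine over an admissible stack $M'$, and we know that $M'(W)\simeq M'(P)$. The fibers of $M(W)\to M'(W)$ and $M(P)\to M'(P)$ over a point $x'\in M'(W)$ consist of the sections of $M\times_{M'}W\to W$ over $W$ and over $P$. These agree by (b), since $M\times_{M'}W$ is an Adams stack. This proves (c).

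\emph{The converse.} Let $M$ be quasi-separated, and let $x\in M(k)$ have non-affine stabilizer $\Gamma$. We may take $k$ algebraically closed and uncountable. By Chevalley's theorem, $\Gamma^0_{\mathrm{red}}$ maps onto a non-zero abelian variety. Choose $g\in\Gamma^0_{\mathrm{red}}(k)$ whose image there has infinite order. Then $g$ lies in no affine closed subgroup of $\Gamma$.

Let $Y=Z=\Spec k$ and $X=Y\amalg Y$, and let $W$ be the pushout among Adams stacks. Consider the gluing datum $(x,x,(1,g))$. If it came from $W$, then $g$ would lie in the image of a homomorphism $\Aut(Y\to W)\to\Gamma$. The source is an affine group scheme, so the homomorphism factors through an affine quotient of finite type and has affine image. This is a contradiction.
\end{proof}

\section{Applications and counterexamples}

\subsection{Patching for rings}

\begin{proof}[Proof of Corollary~\ref{cor:rings}]
Assume (a). The rank of a finitely generated projective $A$-module can be read off at the maximal ideals, and hence over $B$ and $C$. This gives (i). Nakayama's lemma gives (ii). So Theorem~\ref{thm:main} yields (b).

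Assume (b). The target $\Af^1$ gives $A=B\times_DC$, so the patching functor for projective modules is fully faithful. The target $\coprod_dB\GL_d$ shows that it is essentially surjective. If a maximal ideal generated the unit ideal in both $B$ and $C$, then so would a finitely generated subideal $I$. The module $A/I$ would violate (ii).
\end{proof}

\begin{example}
Let $(A,A^+)$ be a complete sheafy Tate--Huber pair whose adic spectrum is the union of two rational subsets $U_1$ and $U_2$. Finitely generated projective modules patch by \cite[Theorem~2.7.7]{KL}. Every maximal ideal of $A$ is the support of a point of the adic spectrum \cite[Lemma~1.4]{Hu}. Hence
\[
M(A)\simeq M(\OO(U_1))\times_{M(\OO(U_1\cap U_2))}M(\OO(U_2))
\]
for every quasi-separated Artin stack $M$ with affine stabilizers. This applies in particular to perfectoid Tate rings.
\end{example}

\subsection{Infinite graphs}
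The next result covers arbitrary coproducts and towers of affine schemes.

\begin{prop}\label{prop:infinite}
Let $X_\bullet$ be a diagram of affine schemes indexed by the free category on an arbitrary directed graph. Let $W$ be its colimit among Adams stacks. Then $M(W)\to\lim M(X_i)$ is bijective for every quasi-compact quasi-separated algebraic space $M$.
\end{prop}

\begin{proof}
Write $X_i=\Spec B_i$, and put $B=\prod_iB_i$ and $C=\prod_{i\to j}B_i$, the second product being over the edges. These rings form a graph $P$. Bhatt \cite[Theorem~1.3]{Bh} proved that the functor of points of $M$ preserves products of rings. So $\lim M(X_i)=M(P)$. By Theorem~\ref{thm:main}, each element of this set factors through the Adams colimit of $P$, and therefore through $W$.

The equalizer of two morphisms $W\to M$ is quasi-affine over $W$, hence an Adams stack. If the two morphisms agree on $X_\bullet$, then the equalizer has a section over $W$. So they are equal.
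\end{proof}

\subsection{Necessity of the hypotheses}\label{section:examples}
Here $R=\mathbb C$. In each example a morphism from a diagram to $M$ factors through no Adams stack, so that $M$ does not glue over the Adams colimit. We use the following observation. If such a factorization exists, then the pullback of a quasi-coherent sheaf on $M$ is a sum of images of vector bundles on the diagram. If the sheaf is of finite type, then one bundle of constant rank suffices.

Let $J_n$ be the affine variety of idempotent matrices of size $n+1$ and rank one. It is an affine bundle over $\mathbb P^n$. Let $H$ be its tautological line bundle and put $h=c_1(H)$. The Chow ring of $J_n$ is $\ZZ[h]/(h^{n+1})$. Every line bundle on an affine variety is a pullback of $H$, for $n$ large.

\begin{example}[$X$ must be affine]
Let $Y=Z=\Af^2$ and $X=\Af^2\setminus\{0\}$. Isomorphisms of vector bundles extend across the origin, so the Adams pushout is $\Af^2$ by Theorem~\ref{thm:recognition}. The plane with doubled origin does not glue over this square. Replacing $X$ by two affine charts and their intersection gives a finite diagram of affine schemes with the same defect.
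\end{example}

\begin{example}[$Y$ and $Z$ must be affine]
Let $X=J_2\subseteq Z=\Af^9$, and let $X\to Y=B\Gm$ classify $H$. Let $M$ be the pushout given by (A3). It has affine stabilizers.

Suppose that a vector bundle on the span has weights $a_i$ on $Y$. Then $\bigoplus H^{a_i}$ extends to $\Af^9$, so $\prod(1+a_ih)=1$ in $\ZZ[h]/(h^3)$. This forces $\sum a_i^2=0$. The line bundle of weight one on the closed substack $Y$ defines a sheaf of finite type on $M$. Its pullback to the span is therefore not a quotient of a vector bundle.
\end{example}

\begin{example}[Countable coproducts]
Let $\Sigma\subseteq\Af^2$ be a smooth closed curve with a line bundle $L$ of infinite order, and put $\ell=c_1(L)$. Using (A3), glue two copies of $\Af^2\times B\Gm$ along $\Sigma\times B\Gm$ by the twist with $L$. The resulting stack $M$ is quasi-compact and quasi-separated, with stabilizers $\Gm$. Let $F$ be the line bundle of weight one on $\{0\}\times B\Gm$ in the first copy, regarded as a sheaf on $M$.

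For each $n$ choose a morphism $\Sigma\times J_n\to J_{n'}$ which pulls $H$ back to $L\boxtimes H$. Let $T_n$ be the affine pushout of
\[
\Af^2\times J_n\longleftarrow\Sigma\times J_n\longrightarrow\Af^2\times J_{n'}.
\]
The bundles $H$ define a morphism $T_n\to M$.

Let $V$ be a bundle of rank $r$ on $T_n$ which surjects onto the pullback of $F$. Its total Chern classes on the two pieces are integer polynomials $p(h)$ and $q(h)$. On $\Sigma\times J_n$ we have
\[
p(h)=q(h+\ell)=q(h)+\ell\,q'(h).
\]
Since $\ell$ has infinite order, $q'\equiv0$ and $p\equiv q\equiv1$ modulo $h^{n+1}$. The kernel of the surjection $V\to H$ on $\{0\}\times J_n$ thus has $n$-th Chern class $(-h)^n\neq0$. Hence $r>n$. So the morphisms $T_n\to M$ do not factor through a common Adams stack.
\end{example}

\begin{example}[The target must be quasi-separated]
Let $M$ be the algebraic space $\Af^1/\ZZ$. Let $P$ be the graph $\Af^1\rightrightarrows\Af^1$ given by the identity and translation by $1$. If $P\to M$ factored through an Adams stack $W$, then the affine scheme $\Af^1\times_W\Af^1$ would meet every component of $\Af^1\times_M\Af^1=\coprod_\ZZ\Af^1$. This contradicts quasi-compactness.
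\end{example}

\begin{example}[A flat atlas on the target is not enough]
Let $A$ be a valuation ring over $\mathbb C$ with a non-zero, non-maximal prime $\mathfrak p=\mathfrak p^2$. The subring
\[
A\oplus\bigoplus_{k\neq0}\mathfrak p\,z^k\subseteq A[z^{\pm1}]
\]
is a flat Hopf subalgebra. It defines an affine group scheme $G$, and $M=BG$ is an fpqc stack with affine diagonal and a flat affine atlas.

Choose a non-unit $y\notin\mathfrak p$. Since $y\mathfrak p=\mathfrak p$, the substitution $z\mapsto y$ is a point of $G(A)$. It defines a morphism to $M$ from the graph $\Spec A\rightrightarrows\Spec A$ with $s=t=\mathrm{id}$. The representation $\mathfrak p$ of weight one pulls back to the module $\mathfrak p$ with the automorphism $y$. The image in it of a vector bundle on the graph is a finitely generated ideal $\mathfrak a$ with $y\mathfrak a=\mathfrak a$. By Nakayama's lemma $\mathfrak a=0$, so the morphism factors through no Adams stack.
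\end{example}

\end{document}
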